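# Measure contraction and geodesic dimension of the Heisenberg group with an arbitrary norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the norms for which the sub-Finsler Heisenberg group satisfies a measure contraction property: the curvature measure of the norm must be a reverse Hölder weight of class $RH_\infty$. For every norm, the geodesic dimension is $4$ plus the lower correlation dimension of that measure. For the $\ell^p$-norms we compute the curvature exponent exactly for $p<2$ near $2$, and show that it is $4q+\log q+O(1)$ as $p\to1$, where $q=p/(p-1)$.

## 1. Introduction

Let $\mathbb H=\mathbb R^3$ be the Heisenberg group, with Lebesgue measure $\mathcal L^3$ and horizontal frame $\partial_x-\frac y2\partial_z$, $\partial_y+\frac x2\partial_z$. A norm on $\mathbb R^2$ determines a left-invariant sub-Finsler distance $\mathsf d$.

The *curvature exponent* $N_{\rm curv}\le\infty$ is the infimum of the $N$ for which Ohta's condition $\mathsf{MCP}(0,N)$ holds [Oh]. By dilation invariance and non-compactness, $\mathsf{MCP}(K,N)$ holds exactly when $K\le0$ and $N\ge N_{\rm curv}$.

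For $\Omega\subset\mathbb H$, let $\Omega_t$ be the set of points $\gamma(t)$, where $\gamma:[0,1]\to\mathbb H$ is a constant-speed minimising geodesic from the identity to a point of $\Omega$. The *geodesic dimension* $N_{\rm geo}$ is the supremum of the $s$ such that $\mathcal L^3(\Omega_t)=o(t^s)$ as $t\to0$ for every bounded Borel set $\Omega$.

### Previous results

Juillet [Ju] proved that $N_{\rm curv}=5$ for the Euclidean norm.

Borza and Tashiro [BT] treated the $\ell^p$-norms. They showed that the curvature exponent $N_p$ is infinite for $p=1$ and $p>2$, that $2q+1<N_p<\infty$ for $1<p<2$, and that $N_{\rm geo}=\min(2q+2,5)$ for $1<p<\infty$. They asked for the value of $N_p$ and for the geodesics that realise it.

For general norms, the best results I know are due to Borza, Magnabosco, Rossi and Tashiro.

* If $N_{\rm curv}<\infty$, the norm is $C^1$ and strongly convex. Conversely, $N_{\rm curv}<\infty$ if the norm is $C^{1,1}$ and strongly convex. Between these classes they give a sufficient condition that is not necessary, and examples of both behaviours [BMRT1].
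* $N_{\rm curv}\ge5$, with equality exactly for inner-product norms [BMRT2].

The stronger condition $\mathsf{CD}(K,N)$ fails for every norm [BMRT1], and indeed in every non-abelian sub-Finsler Carnot group [MR].

### New results

We use Lokutsievskiy's convex trigonometry [Lo]. Let $L$ be the area of the dual unit ball. Parametrise its boundary by $Q:\mathbb R\to\mathbb R^2$ with $\det(Q,Q')=1$, so that $Q(s+L)=-Q(s)$. Then
$$Q''=-Q\,\mu \tag{1}$$
in the sense of distributions, for a nonzero $L$-periodic measure $\mu\ge0$. We call $\mu$ the *curvature measure*. It is the derivative of the angle correspondence $C_\circ$ of [BMRT1]. The norm is strictly convex if and only if $\mu$ has no atoms, and it is $C^1$ if and only if $\mu$ has full support.

Let $R\in[1,\infty]$ be the least constant such that
$$\frac{\mu(I')}{|I'|}\le R\,\frac{\mu(I)}{|I|}\qquad\text{for all nondegenerate compact intervals }I'\subset I. \tag{2}$$
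Thus $R<\infty$ means that $\mu$ has a density whose essential supremum on each interval is at most $R$ times its mean there. This is the reverse Hölder condition $RH_\infty$.

**Theorem 1.** For an arbitrary norm, $(\mathbb H,\mathsf d,\mathcal L^3)$ satisfies $\mathsf{MCP}(K,N)$ for some $K\in\mathbb R$ and $N<\infty$ if and only if $R<\infty$. Moreover,
$$1+\tfrac12R\ \le\ N_{\rm curv}\ \le\ 1+5R^{5/3}.$$

**Theorem 2.** For an arbitrary norm, put $\mathcal C(r)=\int_{[0,2L)}\mu([s,s+r])\,d\mu(s)$. Then
$$N_{\rm geo}=4+\liminf_{r\to0}\frac{\log \mathcal C(r)}{\log r}\in[4,5].$$

The lower limit is the lower correlation dimension of $\mu$. Combined with [BMRT2], Theorem 2 shows that $N_{\rm geo}=N_{\rm curv}$ if and only if the norm comes from an inner product.

For $1<p<2$ and $x\ge0$, define
$$W_q(x)=q(1+x)\,\frac{2+q(q+1)x^{q-1}+2(q^2-1)x^q+q(q-1)x^{q+1}}{(1-x^q)^2+q^2x^{q-1}(1+x)^2},\qquad N_p^*=1+\max_{x\ge0}W_q(x).$$
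The number $N_p^*$ is the lower bound for $N_p$ that [BT] obtain from geodesics converging to a horizontal line. Their numerical experiments suggested that $N_p>N_p^*$ for all $p<2$. We show that this is true near $p=1$ and false near $p=2$.

**Theorem 3.**

1. There is $p_1<2$ such that $N_p=N_p^*$ for all $p\in[p_1,2)$.
2. As $p\to1$,
$$N_p=4q+\log q+O(1).$$
For $p$ near $1$ we have $N_p^*\le4q+1<N_p$, and the exponent is realised by a geodesic that makes between a quarter and a half of a full turn.

Here "realised" means that the supremum in (7) below is attained. We do not compute $p_1$, or the value of $N_p$ for intermediate $p$.

The proofs use an exact double-integral formula for the Jacobian and a variational formula for its logarithmic derivative. The leading term of the first formula for short arcs was found in [BMRT1, Prop. 5.6].

## 2. The Jacobian

In this section the norm is strictly convex, so $Q$ is $C^1$. Throughout the paper,
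$$\ell=b-a,\qquad S(a,b)=\det(Q(a),Q(b)).$$
Subscripts on $S$ denote partial derivatives. By (1), the function $h\mapsto S(s,s+h)$ is concave on $[0,L]$, vanishes at both ends, and has initial slope $1$. Hence
$$0\le S(s,s+h)\le h\quad(0\le h\le L),\qquad S(s,s+h)=h+O(h^2). \tag{3}$$
The error is uniform in $s$, because $Q$ is Lipschitz and $\det(Q,Q')=1$.

Use the coordinates $(w,z)$ on $\mathbb H$, where $w=(-y,x)$, and put
$$\Phi(\rho,a,b)=\Big(\rho\,(Q(b)-Q(a)),\ \tfrac12\rho^2(\ell-S(a,b))\Big).$$
We use the classical description of geodesics ([Bu], [Be]; see also [Lo]):

> The constant-speed minimising geodesics on $[0,1]$ from the identity are the straight segments in $\{z=0\}$ and the curves $t\mapsto\Phi(\rho,a,a+t\ell)$ with $0<|\ell|\le2L$ and $\rho\ell>0$. Such a curve has length $\rho\ell$.

The reduced Jacobian of [BT] and [BMRT1] is the symmetric function
$$J(a,b)=2+S_a-S_b-\ell S_{ab}.$$

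**Lemma 4.** We have $|\det d\Phi|=|\rho^3J|$, and for $a<b$,
$$J(a,b)=\det\Big(\int_a^b(b-s)Q\,d\mu,\int_a^bQ\,d\mu\Big)=\iint_{a<s<u<b}(u-s)\,S(s,u)\,d\mu(s)\,d\mu(u). \tag{4}$$
The map $\Phi$ is injective on $\{a\in[0,2L),\ 0<|\ell|<2L,\ \rho\ell>0,\ J\ne0\}$.

*Proof.* Let $\vartheta=dz-\frac12\det(w,dw)$. Pulling back by $\Phi$ gives
$$\begin{aligned}
\det(Q(b),dw)&=S\,d\rho+\rho S_a\,da+\rho\,db,\\
\det(Q'(b),dw)&=(S_b-1)\,d\rho+\rho S_{ab}\,da,\\
\vartheta&=\rho(\ell-S)\,d\rho-\rho^2(1+S_a)\,da.
\end{aligned}$$
The wedge product of the left sides is the volume form. The Plücker identity $SS_{ab}-S_aS_b=1$ then gives $|\det d\Phi|=|\rho^3J|$.

By (1),
$$\int_a^bQ\,d\mu=Q'(a)-Q'(b),\qquad \int_a^b(b-s)Q\,d\mu=\ell Q'(a)-Q(b)+Q(a).$$
This proves the first equality in (4). The second follows from the antisymmetry of $S$.

Where $J\neq0$, the map $\Phi$ is a local $C^1$ diffeomorphism. The formulas above give
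$$d(\rho\ell)=\det(Q(b),dw)+\rho^{-1}\vartheta .$$
So the distance from the identity is differentiable at the image point, and its differential determines $Q(b)$ and $\rho$. Its value $\rho\ell$ then determines $\ell$, and hence $a$ modulo $2L$. ∎

## 3. A variational formula

Call the norm *regular* if $\mu$ has full support and $\mu=\kappa\,ds$ with $\kappa\in L^\infty$. We use two results of [BMRT1].

* **(A)** (Theorem 1.1 and Prop. 2.16.) If $N_{\rm curv}<\infty$, the norm is $C^1$ and strongly convex, and therefore regular.
* **(B)** (Prop. 3.20.) For a $C^1$ strictly convex norm, $\mathsf{MCP}(0,N)$ holds if and only if $|J(a,a+t\ell)|\ge t^{N-1}|J(a,a+\ell)|$ for all $a$, all $0<|\ell|<2L$ and all $t\in[0,1]$.

In this section the norm is regular and $I=[a,b]$, with $0<\ell<2L$.

**Lemma 5.** $J(a,b)>0$.

*Proof.* For $\ell\le L$ this follows from (4). By continuity it suffices to show that $J\ne0$.

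Suppose $J=0$. By (4), some nonzero linear functional of $Q$, say $y(s)$, is orthogonal in $L^2(I,\mu)$ to all affine functions. The zeros of $y$ form a coset of $L\mathbb Z$, and $y$ changes sign at each of them.

If $y$ had at most one zero in $(a,b)$, some affine $\lambda$ would satisfy $\lambda y>0$ almost everywhere on $I$, contradicting orthogonality. So $y$ has two zeros in $(a,b)$, and therefore none in $[b,a+2L]$. But the $\mu$-integral of $y$ vanishes over $[a,b]$ and, by antiperiodicity, over $[a,a+2L]$. It then vanishes over $[b,a+2L]$, a contradiction. ∎

Define
$$H(a,b)=\int_a^b(b-s)S(s,b)\,d\mu(s),\qquad\text{so that}\qquad J(a,b)=\int_a^bH(a,u)\,d\mu(u). \tag{5}$$
When $b$ is a Lebesgue point of $\kappa$, put
$$n(a,b)=\frac{\ell\,\partial_bJ}{J}=\ell\,\kappa(b)\,\frac{H(a,b)}{J(a,b)}. \tag{6}$$
With oriented integrals, these formulas also hold for $b<a$. Condition (B) says that $J(a,a\pm h)/h^{N-1}$ is nonincreasing for $h\in(0,2L)$. Since $J$ is locally Lipschitz,
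$$N_{\rm curv}=1+\sup\{n(a,b):\ 0<|b-a|<2L,\ b\text{ a Lebesgue point of }\kappa\}. \tag{7}$$
Reflecting the norm in a line reflects $\mu$, preserves $R$, and exchanges the cases $a<b$ and $b<a$. We therefore write our estimates for $a<b$.

For $f\in L^2(I,\mu)$, set
$$\hat f(s)=\int_a^sf\,d\mu,\qquad E(f)=\int_If^2\,d\mu-\int_I\hat f^{\,2}\,ds.$$
Call $f$ *admissible* if $\int_If\,d\mu=1$ and $\int_I(b-s)f\,d\mu=0$. Equivalently, $\hat f(b)=1$ and $\int_I\hat f\,ds=0$.

**Proposition 6.** $H(a,b)/J(a,b)=\min\{E(f): f\text{ admissible}\}$.

*Proof. Step 1: a Dirichlet inequality.* Let $\phi\in C^1$ vanish at $x$ and $x+L$, and let $v=S(x,\cdot)$. On $(x,x+L)$ we have $v>0$ and, almost everywhere,
$$\phi'^2-\kappa\phi^2=(\phi'-\phi v'/v)^2+(\phi^2v'/v)'.$$
The zeros of $v$ are simple, so the boundary terms vanish on integration. Hence $\int_x^{x+L}\phi^2\,d\mu\le\int_x^{x+L}\phi'^2\,ds$.

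*Step 2: $E(g)\ge0$ whenever $\hat g(b)=0$ and $\int_I\hat g=0$.* Extend $u(s)=\int_a^s\hat g$ by zero on $[b,a+2L]$, and then $2L$-periodically. The result is $C^1$.

As in Lewy's proof of Wirtinger's inequality [HLP, §7.7], use the intermediate value theorem to choose $x$ with $u(x)=u(x+L)=:c$. Step 1, applied on two consecutive intervals of length $L$, gives $\int_I(u-c)^2d\mu\le\int_I\hat g^2\,ds$. Therefore
$$\int_I\hat g^2\,ds=-\int_I(u-c)g\,d\mu\le\Big(\int_I\hat g^2\,ds\Big)^{1/2}\Big(\int_Ig^2\,d\mu\Big)^{1/2},$$
and $E(g)\ge0$.

*Step 3: the minimiser.* Let $V=\int_I(b-s)Q\,d\mu$ and $y(s)=\det(V,Q(s))/J$. By (4) and (5), $y$ is admissible and $y(b)=H/J$. By (1), $\hat y=y'(a)-y'$. So if $\int_I\hat g=0$, integration by parts gives
$$\int_Iyg\,d\mu-\int_I\hat y\hat g\,ds=y(b)\hat g(b).$$
Take $g=y$, and then $g=f-y$ with $f$ admissible. We obtain $E(y)=y(b)$ and $E(f)=y(b)+E(f-y)$. The last term is nonnegative by Step 2. ∎

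For a finite compactly supported measure $\nu$ that is not concentrated at a point, consider the Christoffel function of degree one:
$$m_b(\nu)=\min\Big\{\int\lambda^2d\nu:\ \lambda\text{ affine},\ \lambda(b)=1\Big\}=\frac{\frac12\iint(s-u)^2\,d\nu(s)\,d\nu(u)}{\int(b-s)^2\,d\nu(s)}. \tag{8}$$
It is monotone and superadditive in $\nu$.

The minimiser $\lambda$ is orthogonal to $b-s$, so $\int\lambda\,d\nu=\int\lambda^2d\nu=m_b(\nu)$. For $\nu=\mu|_I$, the function $f=\lambda/m_b(\nu)$ is thus admissible, with $\int f^2d\mu=1/m_b(\nu)$. Proposition 6 yields
$$n(a,b)\le\frac{\ell\,\kappa(b)}{m_b(\mu|_I)}. \tag{9}$$

We also use the following elementary fact. If $\nu$ has mass $M$ and density at most $D$, then for every $s_0$,
$$\int(s-s_0)^2\,d\nu\ge \frac{M^3}{12D^2}. \tag{10}$$
The extremal measure has density $D$ on an interval centred at $s_0$.

## 4. Proof of Theorem 1

If $R<\infty$, taking $I$ to be a period in (2) shows that $\mu$ has a bounded density. It also has full support: if $(a,b)$ were a maximal gap, then $I'=[b,b+\delta]$ and $I=[a,b+\delta]$ would violate (2) for small $\delta$.

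By this and (A), both $R$ and $N_{\rm curv}$ are infinite unless the norm is regular. Assume that it is regular.

**Lower bound.** Suppose $N=N_{\rm curv}<\infty$. By concavity, $S(s,s+h)/(L-h)$ is nondecreasing on $[0,L)$. Multiplying by $h(L-h)$ shows that $hS(s,s+h)$ is nondecreasing on $[0,L/2]$.

Hence $H(a,\cdot)$ is nondecreasing on $[a,a+L/2]$, and (5) gives $J(a,b)\le H(a,b)\,\mu([a,b])$ for $\ell\le L/2$. By (6) and (7),
$$\ell\,\kappa(b)\le(N-1)\,\mu([a,b])\qquad(\ell\le L/2).$$
Let $x$ be a Lebesgue point. Adding this inequality to its mirror image gives
$$|I|\,\kappa(x)\le(N-1)\,\mu(I)\qquad\text{whenever }x\in I\subset I_x:=[x-L/2,x+L/2].$$

Now let $I\ni x$ be an arbitrary interval. If $|I|\le L$, then $|I\cap I_x|\ge|I|/2$. If $|I|>L$, periodicity gives $\mu(I)\ge\frac{|I|}{2L}\mu(I_x)$. In both cases $|I|\kappa(x)\le2(N-1)\mu(I)$. Averaging over $x\in I'$ gives $R\le2(N-1)$.

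**Upper bound.** Let $I=[a,b]$, with $b$ a Lebesgue point. By (2), $\mu([b-h,b])\ge h\kappa(b)/R$ for all $h>0$. The layer-cake formula gives
$$\int_{b-h}^b\Big(1-\frac{b-s}h\Big)^2d\mu\ge\frac{h\,\kappa(b)}{3R}. \tag{11}$$
Let $\lambda$ be affine with $\lambda(b)=1$, and put $X=\int_I\lambda^2d\mu$. If $\lambda$ has no zero in $I$, then $\lambda\ge1-(b-s)/\ell$ on $I$, so $X\ge\ell\kappa(b)/(3R)$.

Otherwise $\lambda$ vanishes at $b-\delta\ell$ for some $\delta\in(0,1]$. Apply (11) with $h=\delta\ell$, and (10) with $D=R\mu(I)/\ell$:
$$X\ge\frac{\delta\,\ell\kappa(b)}{3R},\qquad X\ge\frac{\mu(I)}{12R^2\delta^2}\ge\frac{\ell\kappa(b)}{12R^3\delta^2}.$$
Multiplying the square of the first bound by the second gives $X^3\ge(\ell\kappa(b))^3/(108R^5)$.

In both cases $\ell\kappa(b)\le5R^{5/3}X$. Now (9) and (7) complete the proof. ∎

## 5. Proof of Theorem 2

Let $\mathbb B$ be the closed unit ball of $\mathsf d$. Every bounded set lies in a dilate of $\mathbb B$, and dilations commute with $\Omega\mapsto\Omega_t$. Hence
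$$N_{\rm geo}=\liminf_{t\to0}\frac{\log\mathcal L^3(\mathbb B_t)}{\log t}. \tag{12}$$

Partition $[0,2L)$ into $O(1/r)$ intervals $I_j$ of length at most $r$. By Cauchy–Schwarz, $\mathcal C(r)\ge\frac12\sum\mu(I_j)^2\ge cr$. Since $\mathcal C$ is bounded near $0$, the lower limit in Theorem 2 lies in $[0,1]$.

**Strictly convex norms.** Up to a null set, $\mathbb B_t$ is the image under $\Phi$ of
$$\{a\in[0,2L),\ 0<|\ell|\le2Lt,\ 0<\rho\ell\le t\}.$$
For $t\le\frac12$ we have $J\ge0$ on this set. The critical values of $\Phi$ form a null set, and the two signs of $\ell$ contribute equally. Lemma 4 and the area formula therefore give
$$\mathcal L^3(\mathbb B_t)=\frac{t^4}2\int_0^{2Lt}\ell^{-4}\int_0^{2L}J(a,a+\ell)\,da\,d\ell .$$

Insert (4). A pair $s<u$ with $h=u-s<\ell$ lies in $(a,a+\ell)$ for a set of $a$ of measure $\ell-h$. Moreover,
$$\int_h^r(\ell-h)\ell^{-4}\,d\ell=\frac{\psi(h/r)}{6h^2},\qquad\psi(x)=(1-x)^2(1+2x).$$
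By Fubini's theorem and periodicity,
$$\mathcal L^3(\mathbb B_t)=\frac{t^4}{12}\int_{[0,2L)}\int_s^{s+2Lt}\frac{S(s,u)}{u-s}\,\psi\Big(\frac{u-s}{2Lt}\Big)\,d\mu(u)\,d\mu(s).$$
We have $0\le\psi\le1$ on $[0,1]$ and $\psi\ge\frac12$ on $[0,\frac12]$. So (3) gives, for small $t$,
$$\tfrac1{48}\,t^4\,\mathcal C(Lt)\le\mathcal L^3(\mathbb B_t)\le\tfrac1{12}\,t^4\,\mathcal C(2Lt).$$
The formula follows from (12).

**Other norms.** Now $\mu$ has an atom, so $\mathcal C$ is bounded away from zero, and we must show $N_{\rm geo}=4$. The argument adapts the one for $\ell^1$ in [BT].

The unit circle contains a segment $[v_1,v_2]$, and the norm is linear on the cone over it. Therefore every horizontal path with velocities in $\{v_1,v_2\}$ is minimising. Following $v_1,v_2,v_1$ for times $s_1,s_2,s_3>0$ leads to the point
$$(x,y)=(s_1+s_3)v_1+s_2v_2,\qquad z=\tfrac12s_2(s_1-s_3)\det(v_1,v_2).$$
The points with $s_1+s_2+s_3<t$ fill a set of measure $ct^4$ with $c>0$. They belong to $\mathbb B_t$, because the last segment can be prolonged.

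Conversely, $\mathbb B_t$ lies in the ball of radius $t$, which has measure $t^4\mathcal L^3(\mathbb B)$. Thus $N_{\rm geo}=4$. ∎

For $\ell^p$ with $1<p<\infty$, the density of $\mu$ is comparable to $|s-s_0|^{q-2}$ near each of its singular points $s_0$. So $\mathcal C(r)\asymp r+r^{2q-2}$, with an extra logarithm when $q=3/2$. This recovers the value $\min(2q+2,5)$ of [BT].

## 6. Proof of Theorem 3

### 6.1. Preliminaries

Let $q>2$, $k=q-1$, $T=L/2$ and $\langle s\rangle=\operatorname{dist}(s,T\mathbb Z)$. In this section $c$, $C$ and the constants in $O(\cdot)$ are absolute.

Comparing the $\ell^q$ ball with its inscribed and circumscribed squares gives $4^{-1/q}\le T/2\le1$. Take $Q(0)=(1,0)$, and put $\sigma=|Q_1Q_2|$ and $Y=|Q_2|^q$. The function $\sigma$ is even and $T$-periodic. On $[0,T]$ we have $Q'=(-Q_2^{q-1},Q_1^{q-1})$, and hence
$$\kappa=k\sigma^{q-2},\qquad\sigma'=1-2Y,\qquad Y'=q\sigma^{q-1},\qquad\sigma^q=Y(1-Y).$$
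In particular, $\sigma$ is concave on $[0,T]$, and $Y(s)\le s^q$ there. It follows that
$$\langle s\rangle\Big(1-\frac{2\langle s\rangle^q}{q+1}\Big)\le\sigma(s)\le\langle s\rangle,\qquad e^{-2}k\langle s\rangle^{k-1}\le\kappa(s)\le k\langle s\rangle^{k-1}. \tag{13}$$
Since $n=0$ when $b\in T\mathbb Z$, symmetry reduces (7) to the range $0<b<T$, $b-4T<a<b$.

Computing the moments in (8) gives
$$W_q(x)=\frac{1+x}{m_1\big(|s|^{q-2}ds|_{[-x,1]}\big)},\qquad W_q(0)=W_q(1)=2q. \tag{14}$$
By (3)–(6) and (13),
$$\lim_{b\to0^+}n(-xb,b)=W_q(x). \tag{15}$$
Thus $N_p\ge N_p^*$.

### 6.2. The exact value near $p=2$

Let $\alpha=q-2\in(0,\frac12]$. We show that $n(a,b)\le\max W_q$ for all $a,b$ if $\alpha$ is small enough.

If $a\ge0$, concavity gives $\sigma(s)\ge\sigma(b)(s-a)/\ell$ on $I$. So (9) and (14) give $n\le W_q(0)=2q$. This step is valid for every $q>2$.

Now let $a<0$, so that $I\subset[-\ell,\ell]\subset[-8,8]$. Put $\omega(s)=k|s|^\alpha\ge\kappa(s)$ and $m=m_b(\omega\,ds|_I)$. Let $\lambda$ be the corresponding minimiser in (8), and set
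$$g=\omega\lambda/m,\qquad F(s)=\int_a^sg .$$
Since $\alpha<1$, the function $1/\kappa$ is integrable on $I$. So $f=g/\kappa$ lies in $L^2(I,\mu)$. It is admissible, and $\hat f=F$. Since $\int_Ig^2/\omega=1/m$, Proposition 6 gives
$$\frac HJ\le\frac1m+\int_Ig^2\Big(\frac1\kappa-\frac1\omega\Big)ds-\int_IF^2\,ds. \tag{16}$$
We claim that
$$\sup_Ig^2\le C\ell^{-3}\int_IF^2\,ds,\qquad\int_I\Big(\frac1\kappa-\frac1\omega\Big)ds\le C\alpha\ell^3. \tag{17}$$

The first inequality is invariant under rescaling $s$ and under multiplying $g$ by a constant. We may therefore take $I=[b-1,b]$ and $g=|s|^\alpha(c_0+c_1s)$, with
$$b\in[0,1],\qquad \alpha\in[0,\tfrac12],\qquad c_0^2+c_1^2=1.$$
On this compact parameter set, $\sup_I g^2\le2$, while $\int_IF^2$ is continuous and positive. This proves the first inequality.

For the second, convexity in $\alpha$ gives $t^\alpha-1\le2\alpha(t^{1/2}-1)$ for $t\ge1$. Hence
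$$\frac1\kappa-\frac1\omega\le\frac{2\alpha}{\omega}\Big(\big(|s|/\sigma\big)^{1/2}-1\Big).$$
By (13), the right side is at most $C\alpha s^2$ for $|s|\le T/2$, and at most $C\alpha\langle s\rangle^{-1/2}$ for $T/2\le|s|\le8$. The latter range meets $I$ only if $\ell\ge T/2\ge\frac12$. Integration proves (17).

By (16) and (17), $H/J\le1/m$ whenever $\alpha$ is smaller than an absolute constant. Then
$$n(a,b)\le\ell\,\omega(b)/m=W_q(|a|/b).$$
This proves part 1.

### 6.3. The upper bound as $q\to\infty$

Concavity and evenness give $\kappa(s)\ge\kappa(b)|s/b|^{q-2}$ on $[-b,b]$. By (14),
$$m_b(\mu|_{[0,b]})\ge\frac{b\kappa(b)}{2q},\qquad m_b(\mu|_{[-b,b]})\ge\frac{b\kappa(b)}q. \tag{18}$$
We apply (9) in four cases, which cover all possibilities.

**Case 1: $a\ge-3b$.** For $a\ge0$ we know that $n\le2q$. For $-b\le a<0$, use $\ell\le2b$ and the first bound in (18). For $-3b\le a<-b$, use $\ell\le4b$ and the second. In each situation $n\le4q$.

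**Case 2: $-T\le a<-3b$.** Here $b<T/3$. The interval $I'=[\max(a,b-T),-b]$ has length at least $\ell/4$, and $\kappa\ge\kappa(b)$ on it. By monotonicity and (8), $m_b(\mu|_I)\ge\kappa(b)|I'|^3/(12\ell^2)$. Hence $n\le768$.

**Case 3: $a<-3T/2$.** We claim that $n\le4q$ for large $q$. Otherwise, take a sequence of counterexamples with $q\to\infty$, $b\to b_\infty$ and $Y(b)\to y$. Let $\nu_q$ be the restriction of $|Y'|\,ds$ to $[-3T/2,b]$. Then $\mu|_I\ge(1-1/q)\nu_q$.

The measure $\nu_q$ gives masses $\frac12$, $1$ and $Y(b)$ to $[-3T/2,-T]$, $[-T,0]$ and $[0,b]$ respectively. Its density is at most $q\langle s\rangle^{q-1}$, and $T\to2$. Therefore
$$\nu_q\rightharpoonup\nu=\tfrac12\delta_{-3}+\delta_{-1}+y\delta_1 .$$
By (8), $m_b(\nu_q)\to m_{b_\infty}(\nu)>0$. Also $\kappa(b)/q\to y(1-y)$, because $\kappa=k\,(Y(1-Y))^{1-2/q}$.

If $y(1-y)=0$, then $n/q\to0$. Otherwise (13) forces $b_\infty=1$. Since $m_1(\nu)=y+\frac16$ and $\ell\le8$,
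$$\limsup\frac nq\le\frac{8y(1-y)}{y+1/6}<4,$$
where the last step uses $y-2y^2\le\frac18$. Both alternatives contradict $n>4q$.

**Case 4: $-3T/2\le a<\min(-T,-3b)$.** Here $b<T/2$ and $a=-T-\beta$ with $0<\beta\le T/2$. Let $A=[a,-T/2]$. By (13):

* $\int_A(b-s)^2d\mu\le C$;
* the interval $[-3T/4,-T/2]$ has mass at least $c$ and density at most $k$;
* the interval $[a,-T]$ has mass at least $c\beta^k$, and is at distance $T/4$ from the previous one.

So (8) and (10) give $m_b(\mu|_A)\ge c(k^{-2}+\beta^k)$. Add the second bound in (18), and use $b\kappa(b)/q\le b^k$. For an absolute constant $\varepsilon>0$, we get
$$m_b(\mu|_I)\ge\frac{b\kappa(b)}q(1+\xi+\zeta),\qquad\xi=\varepsilon k^{-2}b^{-k},\quad\zeta=\varepsilon(\beta/b)^k.$$
Bernoulli's inequality gives $(kt)^{1/k}\le1+t$ for $t\ge0$. Hence
$$1/b\le(k/\varepsilon)^{1/k}(1+\xi),\qquad\beta/b\le(k\varepsilon)^{-1/k}(1+\zeta).$$
Since $\ell\le b+2+\beta$,
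$$n\le q\,\frac{1+2/b+\beta/b}{1+\xi+\zeta}\le q\Big(1+2(k/\varepsilon)^{1/k}+(k\varepsilon)^{-1/k}\Big)=4q+\log q+O(1).$$

### 6.4. The lower bound as $q\to\infty$

For $q>4$, choose
$$b=q^{-1/q}<T/2,\qquad a=-T-b^2 .$$
Then $\ell<L$, so (3) applies throughout $I$.

By (13) and Bernoulli's inequality, $\kappa(b)\ge kb^{k-1}(1-2/q)\ge c$. Therefore
$$\mu([0,b])\le b^k\le\frac{b\kappa(b)}q\big(1+O(1/q)\big),\qquad\int_0^b(b-u)\,d\mu(u)\le\frac{b^q}q=q^{-2}. \tag{19}$$

For $s\in[-T/2,0]$ we have $S(s,b)\ge Q_1(s)Q_2(b)\ge c$. This interval has mass at least $c$, so (5) gives $H(a,b)\ge c$. Formula (5) also shows that $H(a,\cdot)$ is $C$-Lipschitz on $I$, because $|Q|,|Q'|\le\sqrt2$ and $\mu(I)\le4$.

Next, (3), (4) and (13) give
$$\begin{aligned}
J(a,0)&\le\frac12\iint_{[a,0]^2}(s-u)^2d\mu\,d\mu\le\mu([a,0])\int_a^0(s+T/2)^2d\mu\\
&\le C\Big(\int_0^{T/2}(T/2-s)^2ks^{k-1}ds+b^{2k}\Big)\le Cq^{-2}.
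\end{aligned}$$
Combining these estimates with (5) and (19),
$$\begin{aligned}
J(a,b)&=J(a,0)+\int_0^bH(a,u)\,d\mu(u)\le H(a,b)\,\mu([0,b])+Cq^{-2}\\
&\le H(a,b)\frac{b\kappa(b)}q\big(1+O(1/q)\big).
\end{aligned}$$
Since $T=2+O(1/q)$, we conclude that
$$n(a,b)\ge\frac{q\ell}b-O(1)=q\big(2q^{1/q}+1+q^{-1/q}\big)-O(1)=4q+\log q-O(1).$$
Together with §6.3, this proves $N_p=4q+\log q+O(1)$.

Finally, (15) and Cases 1 and 2 give $N_p^*\le1+\max(4q,768)$. So $N_p^*\le4q+1<N_p$ for large $q$.

For such $q$, only Case 4 can give $n>4q$. That case lies in the compact set $\{0\le b\le T/2,\ -3T/2\le a\le-T\}$, on which $n$ is continuous. Hence the supremum in (7) is attained, with $L/2\le\ell\le L$. A full turn corresponds to $\ell=2L$, so this proves part 2. ∎
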